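\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\operatorname{Int}}

\title{A short proof of the Reeb graph theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Saeki says that if a smooth function on a closed manifold
has only finitely many critical values, then its Reeb space is a finite
graph whose vertices are the level set components through critical
points. We derive this theorem from one lemma, proved by an elementary
minimax argument. No flow or product structure is needed: smoothness
serves only to make the function a local coordinate at each regular
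point. We also recover Saeki's two realization theorems, with a shorter
proof of the second.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

This article gives a short and self-contained proof of the Reeb graph
theorem of Saeki \cite[Theorem~3.1]{Sa22}. The theorem concerns the
\emph{Reeb space} of a function, obtained from the source by collapsing
every component of every level set to a point (see \S\ref{section2}).
It asserts that, for a smooth function on a closed manifold with
finitely many critical values, this space is a finite graph and the
function is strictly monotone along each edge. Nothing is assumed about
the set of critical points, so a critical level may fail to be locally
connected.

We prove the full statement, including the description of the vertices
(Theorem~\ref{thm:Reeb}). The only tool is Lemma~\ref{lem:key}: if an
open interval around $t$ has no critical value except possibly $t$,
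then each component of its preimage contains exactly one component of
the level $t$. Existence comes from taking a minimum, and uniqueness
from taking a minimax over paths. The lemma treats regular and critical
levels alike, and it yields the finiteness, the Hausdorff property and
the closed edges of the Reeb space in a few lines each. The minimax is
the mountain pass argument of Courant \cite{C}, in the topological form
studied by Hofer \cite{H} and Katriel \cite{Ka}. Our contribution is to
apply it to the distance from a level and to read off the graph from
the result. We give the argument in full and quote no theorem from
these works.

Two theorems on realizing graphs as Reeb spaces are also proved in
\cite{Sa22}. For the first (Theorem~\ref{thm2}) we keep Saeki's
construction. For the second (Theorem~\ref{thm3}), in which the
manifold and a homotopy class of maps to the graph are prescribed, we
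replace the two inductions of the original proof by a single
minimality argument, modeled on the folds of Stallings \cite{St}.

The sections are arranged in the following way. In \S\ref{section2}, we
fix the notation and describe the earlier proofs. The whole proof of
the Reeb graph theorem is in \S\ref{section3}. The realization
theorems, which play no part in that proof, occupy \S\ref{section4} and
\S\ref{section5}.

Throughout, manifolds are of class $C^\infty$, ``component'' means
connected component, and $\overline{S}$ is the closure of $S$ in the
ambient manifold. We abbreviate $f^{-1}((-\infty,c))$ to $\{f<c\}$, and
similarly for other inequalities. Statements of \cite{Sa22} are
numbered as in its arXiv version.

\section{Reeb space}\label{section2}

Let $f : X \to \R$ be a continuous function. A \emph{contour} of $f$ is
a component of a non-empty level set $f^{-1}(t)$. The contours
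partition $X$, and the corresponding quotient space $W_f$ is the
\emph{Reeb space} of $f$. We write $q_f : X \to W_f$ for the projection
and $\bar{f} : W_f \to \R$ for the continuous function with
$f = \bar{f} \circ q_f$. When $f$ is a smooth function on a manifold, a
contour is \emph{critical} if it contains a critical point, and
\emph{regular} otherwise. By a \emph{graph} we mean a finite CW complex
of dimension at most one. Edges include their end points, and multiple
edges are allowed.

The graph structure of $W_f$ goes back to Reeb \cite{R} for Morse
functions; for functions with finitely many critical points, see
\cite{Sh}. Saeki's proof for finitely many critical values starts from
the product structure of $f$ over intervals of regular values. It shows
that each end of such a product has a connected limit set
\cite[Lemma~3.5]{Sa22}, deduces by a case distinction that a critical
level has finitely many components \cite[Lemma~3.8]{Sa22}, and then
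builds an abstract graph together with a continuous map of the manifold
onto it.

Later work goes in other directions. Gelbukh \cite{G} studies the
topology of $W_f$ with no finiteness assumption. Using her results,
Saeki \cite{Sa24} characterizes the functions for which $W_f$ is a
graph; to see that finitely many critical values suffice for this
criterion, he refers back to \cite{Sa22}. Kitazawa's extension to
non-proper functions \cite{Ki} also takes the theorem as an input.

The theorem itself is only about components, and says nothing about the
diffeomorphism types of the levels. This suggests a question.

\begin{problem}
Does the Reeb graph theorem follow from connectedness and compactness
arguments alone, without trivializing the function between its critical
levels?
\end{problem}

The next section shows that it does.

\section{Reeb graph theorem}\label{section3}

In this section, $f : M \to \R$ is a smooth function on a closed
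manifold, and $C$ is its set of critical values.

\begin{thm}[Saeki]\label{thm:Reeb}
Suppose that $C$ is finite. Then $W_f$ is a graph whose vertices are
exactly the critical contours, and $\bar{f}$ embeds every edge in $\R$.
In particular, the graph has no loops.
\end{thm}

Near a regular point $p$, we may take $f$ as one of the coordinates.
Coordinate balls centered at $p$ then show the following, which is all
that we use about smoothness.
\begin{itemize}
\item[(R)] The point $p$ has arbitrarily small open neighborhoods $B$
such that each of $B \cap \{f<f(p)\}$ and $B \cap \{f>f(p)\}$ is
non-empty and connected.
\end{itemize}

\begin{lem}\label{lem:key}
Let $a<t<b$, and suppose that $(a,b) \cap C \subset \{t\}$. Then every
component $K$ of $f^{-1}((a,b))$ meets $f^{-1}(t)$ in exactly one
contour.
\end{lem}

\begin{proof}
The set $K$ is open, path-connected, and a union of contours. So we
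must show that $K \cap f^{-1}(t)$ is non-empty and connected. Put
$$g = \max\left\{\frac{f-t}{b-t},\ \frac{t-f}{t-a}\right\} \geq 0.$$
Then $\{g=0\} = f^{-1}(t)$ and $\{g<1\} = f^{-1}((a,b))$, and (R)
gives:
\begin{itemize}
\item[($*$)] If $0<g(p)<1$, then $p$ has arbitrarily small open
neighborhoods that meet $\{g<g(p)\}$ in a non-empty connected set.
\end{itemize}

Since $K$ is closed in $\{g<1\}$, the minimum of $g$ on $\overline{K}$
is attained in $K$. It is thus a local minimum of $g$, and it equals
$0$ by ($*$). Hence $K \cap f^{-1}(t) \neq \emptyset$.

Suppose that $K \cap f^{-1}(t)$ is disconnected. As this set is open
and closed in $f^{-1}(t)$, it has points $x$ and $y$ for which
$f^{-1}(t)$ \emph{splits}, that is, is a disjoint union of two closed
sets containing $x$ and $y$ respectively. Set
$$r = \inf_\gamma \max (g \circ \gamma),$$
where $\gamma$ runs over the paths in $M$ from $x$ to $y$. There is
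such a path in $K$, so $0 \leq r<1$.

We claim that $\{g \leq r\}$ splits. For $r=0$, this is our
supposition. For $r>0$, let $P$ be the component of $\{g<r\}$
containing $x$, and let $P'$ be the union of the other components. Both
are open, and $y \in P'$, since by the definition of $r$ no path in $P$
joins $x$ to $y$. By ($*$), each point of $\{g=r\}$ lies in the closure
of $P \cup P'$ and has a neighborhood that misses one of $P$ and $P'$.
Therefore $\{g \leq r\} = \overline{P} \sqcup \overline{P'}$, as
claimed.

Enclose the two closed pieces of $\{g \leq r\}$ in disjoint open sets
$U$ and $U'$. Every path from $x$ to $y$ meets the compact set
$F = M \setminus (U \cup U')$, on which $g>r$. Thus
$r \geq \min_F g > r$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:Reeb}}]
Every $t \in \R$ lies in an interval $(a,b)$ as in
Lemma~\ref{lem:key}. For any such interval, the components $K$ are
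disjoint open sets covering the compact set $f^{-1}(t)$, and each of
them meets it. So they are finite in number, and so are the points of
$\bar{f}^{-1}(t)$. These points have the disjoint open neighborhoods
$q_f(K)$, while points at different levels are separated by $\bar{f}$.
Hence $W_f$ is Hausdorff and $V = \bar{f}^{-1}(C)$ is finite.

Call the components of $M \setminus f^{-1}(C)$ \emph{bands}. The
extreme values of $f$ belong to $C$, so a band $E$ is a component of
$f^{-1}((c,d))$ for two consecutive critical values $c<d$. Thus there
are finitely many bands, and $f(E) = (c,d)$ by the lemma. Given
$t \in [c,d]$, choose an interval $(a,b) \supset (c,d) \cup \{t\}$ as in
the lemma. The connected set $E$ lies in one component $K$ of
$f^{-1}((a,b))$, and $K$ is closed in $f^{-1}((a,b))$. Therefore
$$\overline{E} \cap f^{-1}(t) \subset K \cap f^{-1}(t),$$
and the right hand side is a single contour. This means that $\bar{f}$
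is injective on the compact set $q_f(\overline{E})$, and so maps it
homeomorphically onto $[c,d]$. Hence $q_f(\overline{E})$ is an arc with
interior $q_f(E)$ and end points in $V$. The interiors of these
finitely many arcs partition $W_f \setminus V$. As $W_f$ is Hausdorff,
it is a graph with vertex set $V$ and with these arcs as edges, and
$\bar{f}$ embeds each of them.

All critical contours belong to $V$, and it remains to erase the other
vertices. Let $L$ be a regular contour at a level $c \in C$, and let
$p \in L$. For a small $B$ as in (R), the connected set
$B \cap \{f>c\}$ avoids $f^{-1}(C)$ and has $p$ in its closure. So $p$
lies in the closure of exactly one band $E \subset \{f>c\}$. The
finitely many closed sets $\overline{E} \cap L$ with
$E \subset \{f>c\}$ are therefore disjoint and cover $L$. Since $L$ is
connected, exactly one of them is non-empty. Thus exactly one edge
leaves the vertex $q_f(L)$ upward, and likewise exactly one leaves it
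downward. Erasing the vertex merges these two into one edge, which
$\bar{f}$ still embeds. Doing so for each regular contour in $V$ gives
the required graph.
\end{proof}

\begin{rem}
Apart from (R), we used only that $M$ is compact, Hausdorff and locally
path-connected. The same proof therefore applies to a continuous
function $f$ on any such space, if (R) holds outside a set $\Sigma$
with $f(\Sigma)$ finite and the points of $\Sigma$ are declared
critical. This includes functions of class $C^1$. It also includes the
version for compact manifolds with boundary
\cite[Remark~3.3~(2)]{Sa22}: take for $\Sigma$ the critical points of
$f$ and of $f|_{\partial M}$, and verify (R) at the other boundary
points with coordinate half-balls.
\end{rem}

\section{Realization I}\label{section4}

From now on, $m \geq 2$ and $G$ is a graph without loops, each edge of
which is identified with $[0,1]$. This section puts the construction of
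\cite[\S5]{Sa22} in the form needed in \S\ref{section5}.

\begin{dfn}
Let $M$ be a closed $m$--manifold. A continuous map $Q : M \to G$ is
\emph{collared} if $M$ contains finitely many disjoint smoothly
embedded \emph{cylinders} $S \times [0,1]$, each $S$ being a closed
connected $(m-1)$--manifold, such that $Q$ maps each cylinder onto an
edge by the projection to $[0,1]$ and sends all other points to
vertices. The components of the complement of the interiors of the
cylinders are called \emph{blocks}.
\end{dfn}

A collared map is constant on each block. Collapsing the blocks to
points and the cylinders to intervals gives a graph $G_Q$ without
loops, and $Q$ factors through a morphism of graphs
$\rho_Q : G_Q \to G$.

\begin{lem}\label{lem:flat}
If $Q$ is collared and $\rho_Q$ is an isomorphism, then there is a
smooth function $f : M \to \R$ with finitely many critical values whose
contours are the fibers of $Q$ and whose critical contours are the
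blocks. Consequently, $W_f$ is identified with $G$ as a graph, and
$q_f$ with $Q$.
\end{lem}

\begin{proof}
Fix a smooth homeomorphism $\theta$ of $[0,1]$ with $\theta'>0$ on
$(0,1)$ and with all derivatives zero at $0$ and $1$. Define
$h : G \to \R$ by giving distinct values to the vertices and setting
$h(s) = h(0) + (h(1)-h(0))\theta(s)$ on each edge. Then $f = h \circ Q$
is smooth, and its critical set is the union of the blocks. Each level
of $f$ is a finite union of fibers of $Q$, which are closed, connected
and non-empty. Hence these fibers are the contours. Finally, $Q$ is a
quotient map, because $M$ is compact and $G$ is Hausdorff.
\end{proof}

\begin{thm}[{\cite[Theorem~5.3]{Sa22}}]\label{thm2}
Assign a closed connected $(m-1)$--manifold $\Phi(e)$ to each edge $e$
of $G$, and a compact connected $m$--manifold $\Gamma(v)$ to each
vertex $v$, with $\partial \Gamma(v)$ diffeomorphic to
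$\bigsqcup_{e \ni v} \Phi(e)$. Then $G = W_f$ for some smooth function
$f$ with finitely many critical values on a closed $m$--manifold, in
such a way that the $q_f$--preimage of each interior point of $e$ is
diffeomorphic to $\Phi(e)$, and that of a small regular neighborhood of
$v$ is diffeomorphic to $\Gamma(v)$.
\end{thm}

\begin{proof}
Glue the cylinders $\Phi(e) \times [0,1]$ to the blocks $\Gamma(v)$,
and apply Lemma~\ref{lem:flat} to the resulting collared map onto $G$.
The preimage of a small regular neighborhood of $v$ is $\Gamma(v)$ with
a collar attached.
\end{proof}

\section{Realization II}\label{section5}

We now prescribe the source manifold.

\begin{thm}[{\cite[Theorem~6.1]{Sa22}}]\label{thm3}
Suppose that $G$ is connected, that $M$ is a closed connected
$m$--manifold, and that a continuous map $Q_0 : M \to G$ is surjective
on fundamental groups. Then $M$ carries a smooth function $f$ with
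finitely many critical values such that $W_f$, with the critical
contours as vertices, is identified with $G$, and $q_f$ is homotopic to
$Q_0$.
\end{thm}

\begin{rem}
Joining hypersurfaces by tubes is a standard device, used for this
problem in \cite{Sa22} and by Marzantowicz and Michalak \cite{MM}. In
\cite{Sa22}, it is applied first to the edges outside a spanning tree,
and a second induction deals with the tree. Below we treat all edges at
once. The last paragraph of the proof is Stallings' argument on
immersions of graphs \cite{St}.
\end{rem}

\begin{proof}[Proof of Theorem~\textup{\ref{thm3}}]
We first deform $Q_0$ to a surjective collared map. Make it transverse
to the midpoints of the edges. The preimages of short closed intervals
around the midpoints are then unions of cylinders, on which the map is
the projection. Stretching each interval over its whole edge gives a
collared map. Next, choose a ball in the interior of a block, and an
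edge path that starts at the image of this block and covers $G$.
Redefine the map on the ball by sending disjoint concentric shells
$S^{m-1} \times [0,1]$, from the outside inward, onto the successive
edges of the path, and the remaining regions to the appropriate
vertices. The new map is collared and surjective. Shrinking the path to
its initial point shows that the homotopy class is unchanged.

Among the surjective collared maps homotopic to $Q_0$, let $Q$ have the
fewest cylinders. By Lemma~\ref{lem:flat}, it suffices to show that the
surjection $\rho_Q$ is injective.

We claim that distinct edges at a vertex of $G_Q$ have distinct images.
Otherwise, two cylinders $Z_1$ and $Z_2$ adjacent to a block $R$ are
mapped onto the same edge $e$, with end points $v = Q(R)$ and $w$. Let
$N \subset R$ consist of thin collars of the boundary components
$R \cap Z_1$ and $R \cap Z_2$ and a $1$--handle joining them, with the
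corners smoothed. The frontier $S$ of $N$ in $R$ is a connected sum of
these two components, so it is connected, as $m \geq 2$. Let
$Z = S \times [0,1] \subset \Int{R}$ be a collar of $S$ on the side
away from $N$, and put $D = Z_1 \cup Z_2 \cup N \cup Z$. Define $Q'$ to
be $w$ on $Z_1 \cup Z_2 \cup N$, to project $Z$ onto $e$ with
$Q'(S) = w$, and to equal $Q$ outside $D$. The maps $Q$ and $Q'$ agree
on $\partial D$ and send $D$ into the interval $e$, so they are
homotopic. But $Q'$ is surjective and collared, with $Z$ in place of
both $Z_1$ and $Z_2$. This contradicts the choice of $Q$ and proves the
claim.

Suppose now that two distinct vertices $u$ and $u'$ of the connected
graph $G_Q$ have the same image. An edge path from $u$ to $u'$ is
mapped to a closed path in $G$. Since $Q$ factors through $\rho_Q$, the
latter is surjective on fundamental groups. So, by first running along
a suitable closed path at $u$, we can make the image null-homotopic.
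Cancelling all backtracking leaves a reduced edge path from $u$ to
$u'$, which is non-empty because $u \neq u'$. By the claim, its image
is also reduced. This is impossible, since a non-empty reduced closed
edge path in a graph is not null-homotopic. Hence $\rho_Q$ is injective
on vertices, and then, by the claim, on edges.
\end{proof}

\end{document}
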